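\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,url}
\usepackage[colorlinks=true]{hyperref}
\usepackage[all]{xy}

\def\into{\hookrightarrow}
\def\Spec{{\rm Spec}}
\def\Bl{{\rm Bl}}
\def\bfSpec{{\bf Spec}}
\def\bfProj{{\bf Proj}}
\def\bfP{{\bf P}}
\def\bfX{{\bf X}}
\def\bfY{{\bf Y}}
\def\bbA{{\mathbb A}}
\def\bbP{{\mathbb P}}
\def\calB{{\mathcal B}}
\def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}}
\def\calK{{\mathcal K}}
\def\calL{{\mathcal L}}
\def\calO{{\mathcal O}}
\def\calX{{\mathcal X}}
\def\calY{{\mathcal Y}}
\def\gtc{{\mathfrak c}}
\def\gtm{{\mathfrak m}}
\def\gtp{{\mathfrak p}}
\def\oU{{\overline U}}
\def\oX{{\overline X}}
\def\oW{{\overline W}}
\def\og{{\overline g}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
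\newtheorem{exam}[subsubsection]{Example}

\begin{document}

\title[A short proof of Nagata's compactification]{A short proof of Nagata's compactification and of the factorization theorem for algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{TT}, Temkin and Tyomkin proved a theorem on modifications of separated morphisms that contains Nagata's compactification for algebraic spaces. We give a short proof of their theorem. It uses no valuations, no pinching and no flattening, and it does not assume the case of schemes.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{TT}, Temkin and Tyomkin studied separated morphisms of quasi-compact and quasi-separated (qcqs) algebraic spaces up to proper modifications of the target. They proved their main theorem, \cite[Theorem~4.3.4]{TT}, by working locally on a space of valuations. The purpose of this paper is to prove the same theorem by a direct induction on strata. The new ingredient is a computation of a few lines with the ideal of a stratum.

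\subsection{Compactification and factorization}

\subsubsection{The statements}
Let $X\to S$ be a separated morphism of qcqs algebraic spaces. {\em Nagata's compactification theorem} says that if $X$ is of finite type over $S$, then it is an open subspace of a proper $S$-space. The {\em factorization theorem} says that, with no finiteness assumption, $X$ is affine over a proper $S$-space. The main theorem of \cite{TT} says in addition that the factorization can be made compatible with any finite family of quasi-modifications. These are Theorem~\ref{nagata}, Corollary~\ref{factor} and Theorem~\ref{main} below.

\subsubsection{Earlier proofs}\label{earlier}
For noetherian schemes the compactification theorem is due to Nagata \cite{Nagata}. Later proofs for schemes were given by Deligne (see \cite{con,Vojta}), L\"utkebohmert \cite{Lut} and Temkin \cite{temrz}, who also proved the factorization theorem for schemes.

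The first general proof for algebraic spaces is that of Conrad, Lieblich and Olsson \cite{CLO}, which follows a plan of Gabber and extends results of Raoult. It reduces to an excellent base by approximation, to reduced spaces by deformation theory, to normal spaces by Artin's contraction theorem, and to schemes by taking quotients by finite groups. The proof in \cite{TT} enlarges $X$ along one semivaluation at a time, selects finitely many of these enlargements by a compactness theorem, and glues them. It rests on two companion papers, about Ferrand pushouts \cite{push} and about valuation algebraic spaces \cite{pruf}.

The shortest proof known to us, and the closest to ours, is in the Stacks Project \cite[Tag~0F44]{stacks}; see \cite[Tag~0F41]{stacks} for schemes, and compare Rydh's work on stacks \cite{rydcomp}. After a reduction to the noetherian case, it covers $X$ by an open subspace $V$ and an \'etale neighborhood $U$ of $X\setminus V$. Compactifications of $U$ and $V$ are then blown up repeatedly, so as to separate the closures of various subsets. Suitable open parts are glued, and properness is checked by a valuative criterion.

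\subsection{The method}

\subsubsection{Plan of the proof}\label{plan}
Suppose that $S$ is affine, and let $Z\subseteq X$ be a closed subspace with an affine \'etale neighborhood $U$. By induction, $X\setminus Z$ has a compactification. We obtain a compactification of $X$ in two steps.

Step 1. Choose sufficiently many functions on $U$ {\em that vanish on $Z$}, and compactify the resulting map $U\to\bbA^m_S$ to a projective morphism $\oU\to\bbA^m_S$. The space $Y$ glued from $X$ and $\oU$ along $U$ is already separated. The fiber of $\oU$ over the origin is a proper subspace $F\subseteq Y$ with $F\cap X=Z$.

Step 2. Show that removing a proper subspace $F\subseteq Y$ has no effect on whether an open subspace of $Y$ can be compactified.

\subsubsection{Comparison with earlier work}
The induction on strata goes back to Raynaud and Gruson \cite{RG}. In combination with \'etale gluing it is the frame of the proof in \cite{stacks}, and we keep this frame. The idea of enlarging $X$ only along a closed subspace is taken from \cite[\S4.1]{TT}, where it is carried out for one semivaluation by approximating a Ferrand pushout. Step~1 does it for a whole stratum by an explicit construction, which we have not found in the literature. This is what makes both the valuations of \cite{TT} and the separating blow ups of \cite{stacks} unnecessary. Step~2 uses closures of graphs and extension of ideals in the manner of Nagata and Deligne, cf.\ \cite[\S2]{Vojta}. The passage from compactification to Theorem~\ref{main} follows \cite[\S\S4.2--4.3]{TT}.

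The three proofs for algebraic spaces described in \S\ref{earlier} all use consequences of the flattening theorem of \cite{RG}. We need one such statement, Theorem~\ref{blowup}, which is also the one quoted in \cite{TT}. Since the last assertion of Theorem~\ref{main} is close to a restatement of it, we deduce it directly from Zariski's main theorem in an appendix. A reader who accepts \cite[Corollaire~5.7.11]{RG} can skip the appendix.

\subsection{Overview of the paper}
Section~\ref{prelimsec} lists standard facts on blow ups and \'etale neighborhoods. Section~\ref{nagatasec} contains the whole proof of the compactification theorem, over an arbitrary qcqs base. In Section~\ref{modelsec} we recall the language of models and deduce the main theorem; limits of spaces appear only there. The results of \cite[\S5]{TT} on Riemann-Zariski spaces are not considered in this paper.

\section{Blow ups and \'etale neighborhoods}\label{prelimsec}

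\subsection{Definitions and basic properties}

\subsubsection{Conventions}
A {\em space} is a qcqs algebraic space. In particular, all open subspaces are quasi-compact. An {\em ideal on} a space is a quasi-coherent ideal sheaf of finite type. For brevity, any separated $S$-space of finite type is called an {\em $S$-variety}; it need not be reduced or flat. It is {\em compactifiable} if it admits an open immersion over $S$ into a proper $S$-space. Passing to the schematic closure, one can make this immersion schematically dominant.

\subsubsection{Ideals}\label{ideals}
Let $V\subseteq X$ be open. An ideal $\calJ$ on $X$ is {\em $V$-admissible} if $\calJ|_V=\calO_V$. It is an {\em ideal of definition} of $(X,V)$ if its zero set is exactly $X\setminus V$. Every quasi-coherent sheaf on $X$ is the filtered union of its quasi-coherent subsheaves of finite type \cite[Theorem~A]{rydapr}. Hence ideals of definition exist, and any ideal on an open subspace $W\subseteq X$ extends to $X$. If the ideal is trivial on $W\cap V$, then it has a $V$-admissible extension: glue it with $\calO_V$ before extending.

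\subsubsection{Blow ups}\label{blowups}
For an ideal $\calJ$ on $X$ and an $X$-space $W$, we write $\Bl_\calJ(W)$ for the blow up of $W$ along $\calJ\calO_W$. This is the strict transform of $W$, a closed subspace of $W\times_X\Bl_\calJ(X)$. Blow ups are proper, commute with flat base change, and satisfy $\Bl_{\calJ\calK}(W)=\Bl_\calK(\Bl_\calJ(W))$. A blow up of a compactifiable $S$-variety is compactifiable, because the ideal extends to a compactification.

The following is \cite[Corollaire~5.7.11]{RG}; see also Appendix~\ref{app}.

\begin{theor}\label{blowup}
Let $f\colon W\to X$ be separated and of finite type, and let $V\subseteq X$ be an open subspace such that $f^{-1}(V)\to V$ is an open immersion. Then $\Bl_\calJ(W)\to\Bl_\calJ(X)$ is an open immersion for some $V$-admissible ideal $\calJ$.
\end{theor}

\begin{rem}\label{defrem}
The morphism remains an open immersion when $\calJ$ is multiplied by another ideal. So we can take $\calJ$ to be an ideal of definition of $(X,V)$, and use the same $\calJ$ for finitely many morphisms $f$. Then $V\into\Bl_\calJ(X)$ and $f^{-1}(V)\into\Bl_\calJ(W)$ are complements of effective Cartier divisors, so they are affine and schematically dominant.
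\end{rem}

\subsection{\'Etale neighborhoods}

\subsubsection{Stratifications}\label{strata}
An {\em \'etale neighborhood} of a closed subspace $Z\subseteq X$ is an \'etale morphism $e\colon U\to X$ such that $e^{-1}(Z)\to Z$ is an isomorphism. This condition depends only on the support of $Z$. Every space $X$ has a {\em stratification}, by which we mean a chain of open subspaces
$$\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_n=X$$
such that each $X_i\setminus X_{i-1}$ has an \'etale neighborhood $U_i\to X_i$ with $U_i$ an affine scheme. Indeed, \cite[Proposition~5.7.6]{RG} or \cite[Tag~07ST]{stacks} gives such a chain with quasi-compact schemes $U_i$. One refines it by adding, one at a time, the images of the members of a finite affine open covering of $U_i$.

\subsubsection{Gluing}
We will glue an \'etale morphism to an open immersion. The construction is well known, see \cite[Theorem~C]{ryddev}, and we recall it in order to describe the diagonal. For a separated \'etale morphism $U\to X$, the diagonal of $U\times_XU$ is open and closed. We denote its complement by $R_{U/X}$.

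\begin{lem}\label{glue}
Let $X$ and $\oU$ be $S$-varieties, $U\subseteq\oU$ an open subspace, and $e\colon U\to X$ an \'etale $S$-morphism. Then,

(1) There is an $S$-space $Y=X\sqcup_U\oU$ of finite type, with an \'etale covering $X\sqcup\oU\to Y$, such that $X\to Y$ is an open immersion,
$$X\times_Y\oU=U\qquad\text{and}\qquad\oU\times_Y\oU=\oU\sqcup R_{U/X}.$$
Its formation commutes with base change on $S$.

(2) If $U\to X\times_S\oU$ and $R_{U/X}\to\oU\times_S\oU$ are closed immersions, then $Y$ is an $S$-variety.
\end{lem}
\begin{proof}
Put $W=X\sqcup\oU$ and $W_0=X\sqcup U$. The \'etale equivalence relation $W_0\times_XW_0=W_0\sqcup R_{W_0/X}$ on $W_0$ extends by the diagonal to an \'etale equivalence relation $E=W\sqcup R_{W_0/X}$ on $W$. Set $Y=W/E$. It is qcqs because $W$ and $E$ are, and (1) follows from $W\times_YW=E$. The diagonal of $Y$ over $S$ pulls back to $E\to W\times_SW$. Over the four summands of $W\times_SW$ the space $E$ equals $X$, $U$, $U$ and $\oU\sqcup R_{U/X}$. Since $\oU$ and $R_{U/X}$ have disjoint images, this gives (2).
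\end{proof}

If $e$ is an open immersion, then $R_{U/X}$ is empty and this is Zariski gluing.

\section{Nagata's compactification}\label{nagatasec}

\subsection{Compactifying along a stratum}
We begin with Step 1 of \S\ref{plan}.

\begin{prop}\label{along}
Let $S=\Spec(k)$ be an affine scheme, $X$ an $S$-variety, and $Z\subseteq X$ a finitely presented closed subspace that has an \'etale neighborhood $e\colon U=\Spec(A)\to X$. Then $X$ is an open subspace of an $S$-variety $Y$ that contains a finitely presented closed subspace $F$, proper over $S$, with $F\cap X=Z$.
\end{prop}
\begin{proof}
Let $I\subseteq A$ be the ideal of $e^{-1}(Z)$ and put $R=R_{U/X}$. Note that $R$ has no points over $Z$. We claim that $I$ has generators $g_1,\dots,g_m$ such that, for the corresponding map $g\colon U\to\bbA^m_S$, both morphisms
$$\text{(a)}\ \ (e,g)\colon U\to X\times_S\bbA^m_S,\qquad\quad\text{(b)}\ \ g\times g\colon R\to\bbA^m_S\times_S\bbA^m_S$$
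are closed immersions. Each condition survives adding elements to the list, so we can treat them separately.

(a) Choose an \'etale covering $\Spec(B)\to X$. Since $X$ is separated, $U\times_X\Spec(B)$ is the spectrum of a quotient $C$ of $A\otimes_kB$. In particular, $IC$ is the image of $I\otimes_kB$. Moreover $B\to C/IC$ is surjective, because $\Spec(C/IC)=Z\times_X\Spec(B)$. Thus the image of $I$ generates the $B$-algebra $C$. As $C$ is of finite type, finitely many elements of $I$ suffice. For these elements (a) is a closed immersion, by descent.

(b) Similarly, $R$ is the spectrum of a quotient $D$ of $A\otimes_kA$. Since $R$ has no points over $Z$, the images of $I\otimes_kA$ and $A\otimes_kI$ are both the unit ideal of $D$. Their product is the image of $I\otimes_kI$, so $I\otimes_kI\to D$ is surjective. Hence the $k$-algebra $D$ is generated by the elements $h\otimes1$ and $1\otimes h$ with $h\in I$. Again finitely many suffice, and the claim is proved.

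Choose an immersion $U\into\bbP^r_S$ and let $\oU$ be the schematic closure of $U$ in $\bbP^r_S\times_S\bbA^m_S$. Then $U$ is open in $\oU$, and $g$ extends to a projective morphism $\og$. Set $Y=X\sqcup_U\oU$.
$$
\xymatrix{
X\ar@{^{(}->}[d] & U\ar[l]_e\ar@{^{(}->}[d]\ar[dr]^g & \\
Y & \oU\ar[l]\ar[r]_\og & \bbA^m_S}
$$
The morphisms $U\to X\times_S\oU$ and $R\to\oU\times_S\oU$ are closed immersions, since composing them with separated morphisms gives (a) and (b). So $Y$ is an $S$-variety by Lemma~\ref{glue}.

Let $F\subseteq\oU$ be the preimage of the zero section under $\og$. It is proper over $S$, and $F\cap U=e^{-1}(Z)$. Hence $F\times_SF$ does not meet $R$, and Lemma~\ref{glue}(1) gives $F\times_YF=F$ and $F\times_YX=Z$. Thus $F\to Y$ is a proper monomorphism, that is, a closed immersion. It is finitely presented because $F\to\oU$ and $\oU\to Y$ are.
\end{proof}

\begin{exam}
Arbitrary generators of $I$ would not do. Take $X=\Spec(k[x,y])$, $Z=\{y=0\}$ and $U=\{xy\neq1\}$. For $g=y$ and $\oU=\bbP^1_S\times_S\bbA^1_S$, the hyperbola $xy=1$ is doubled in $Y$. Adding the element $y/(1-xy)$ of $I$ to the list prevents this.
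\end{exam}

\subsection{Removing a proper subspace}
Now we turn to Step 2. In this subsection $S$ is an arbitrary space.

\begin{lem}\label{up}
Let $Y$ be an $S$-variety and $V\subseteq Y$ a compactifiable open subspace. Then $\Bl_\calJ(Y)$ is compactifiable for some $V$-admissible ideal $\calJ$.
\end{lem}
\begin{proof}
Let $V\into P$ be a compactification and $\Gamma$ the schematic closure of $V$ in $Y\times_SP$. Since $V$ is closed in $V\times_SP$ and in $Y\times_SV$, both projections of $\Gamma$ are isomorphisms over $V$. By Theorem~\ref{blowup} for $\Gamma\to P$, some $V$-admissible blow up $\Gamma'$ of $\Gamma$ is open in a blow up of $P$, hence compactifiable. The morphism $\Gamma'\to Y$ is proper and is an isomorphism over $V$. By the same theorem, $\Bl_\calJ(\Gamma')\to\Bl_\calJ(Y)$ is an open immersion for some ideal of definition $\calJ$ of $(Y,V)$. It is also proper, and its image contains the dense subspace $V$. So it is an isomorphism. Its source is compactifiable by \S\ref{blowups}.
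\end{proof}

\begin{lem}\label{down}
Let $Y$ be an $S$-variety, $F\subseteq Y$ a finitely presented closed subspace that is proper over $S$, and $p\colon Y'\to Y$ a proper morphism that is an isomorphism over $Y\setminus F$. If $Y'$ is compactifiable, then so is $Y$.
\end{lem}
\begin{proof}
Let $Y'\into P$ be a compactification. The subspace $E=p^{-1}(F)$ is proper over $S$, so it is a finitely presented closed subspace of $P$. Glue $Y$ and $P\setminus E$ along $W=Y\setminus F=Y'\setminus E$ to a space $Q$. The immersion $Y'\to Y\times_SP$ is closed because $p$ is proper. It restricts to $W\to Y\times_S(P\setminus E)$, so $Q$ is an $S$-variety by Lemma~\ref{glue}. The morphism $p$ and the identity of $P\setminus E$ glue to a morphism $P\to Q$. Then $P\sqcup F\to Q$ is surjective and its source is proper over $S$. Hence $Q$ is proper over $S$.
\end{proof}

\begin{prop}\label{remove}
Let $Y$ be an $S$-variety, $X\subseteq Y$ an open subspace, and $F\subseteq Y$ a finitely presented closed subspace that is proper over $S$. If $V=X\setminus F$ is compactifiable, then so is $X$.
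\end{prop}
\begin{proof}
Choose $\calJ$ as in Lemma~\ref{up}. It is trivial on $X\cap(Y\setminus F)$, so by \S\ref{ideals} there is an $X$-admissible ideal $\calK$ on $Y$ that agrees with $\calJ$ on $Y\setminus F$. Then $X$ is open in $\Bl_\calK(Y)$, and the preimage $F'\subseteq\Bl_\calK(Y)$ of $F$ is proper over $S$. The morphism $\Bl_{\calJ\calK}(Y)\to\Bl_\calK(Y)$ is an isomorphism outside $F'$, since the pullback of $\calJ$ is invertible there. Its source is a blow up of $\Bl_\calJ(Y)$, hence compactifiable. By Lemma~\ref{down}, $\Bl_\calK(Y)$ is compactifiable, and therefore so is $X$.
\end{proof}

\subsection{The compactification theorem}

\begin{theor}\label{nagata}
Let $X\to S$ be a separated morphism of finite type between qcqs algebraic spaces. Then $X$ admits an open immersion over $S$ into a proper $S$-space.
\end{theor}
\begin{proof}
Case 1. {\it $S$ is affine.} We use induction on the length $n$ of a stratification of $X$, the case $n=0$ being trivial. Let $Z\subseteq X$ be a finitely presented closed subspace with complement $X_{n-1}$, and take $Y$ and $F$ from Proposition~\ref{along}. Then $X\setminus F=X_{n-1}$ is compactifiable by induction, so $X$ is compactifiable by Proposition~\ref{remove}.

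Case 2. {\it $S$ is arbitrary.} By induction on the length of a stratification of $S$, we may assume that the theorem holds over an open subspace $S^\circ$ whose complement $T$ has an \'etale neighborhood $S'\to S$ with $S'$ affine. Let $P$ be a compactification of $X^\circ=X\times_SS^\circ$ over $S^\circ$. The morphism $X^\circ\to X\times_SP=X^\circ\times_SP$ is a graph, hence a closed immersion. So $X\sqcup_{X^\circ}P$ is an $S$-variety by Lemma~\ref{glue}. Replacing $X$ with it, we may assume that $X^\circ\to S^\circ$ is proper.

By Case 1, $U=X\times_SS'$ is a dense open subspace of a proper $S'$-space $\oU$. Set $Y=X\sqcup_U\oU$. Over $S^\circ$ the subspace $U\subseteq\oU$ is also closed, so there we have $\oU=U$ and $Y=X$. Over $T$ we have $U=X$, and hence $Y=\oU$. It follows that the \'etale morphism $\oU\to Y\times_SS'$ is an isomorphism over $S^\circ$ and over $T$, so it is an isomorphism. Thus $Y\to S$ becomes proper on the \'etale covering $S^\circ\sqcup S'$ of $S$. Therefore $Y$ is a compactification of $X$.
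\end{proof}

\begin{rem}
If $X$ and $S$ are schemes, one can use stratifications that come from affine open coverings. All gluings are then Zariski gluings, and the compactification is a scheme. So the argument also proves Nagata's theorem for schemes.
\end{rem}

\section{The main theorem on modifications of models}\label{modelsec}

\subsection{Models}
We recall the terminology of \cite[\S2]{TT}.

\subsubsection{Models and their morphisms}
A {\em model} $\bfX=(\calX\to X)$ is a separated, schematically dominant morphism of spaces. It is {\em affine}, {\em of finite type} or {\em good} when this morphism is, respectively, affine, of finite type or an open immersion. Morphisms of models are commutative squares.

\subsubsection{Modifications}
A morphism $\bfY=(\calY\to Y)\to\bfX$ is a {\em quasi-modification} if $\calY\to\calX$ is an open immersion, $Y$ is an $X$-variety, and the immersion $\calY\to\calX\times_XY$ is closed. Such a $\bfY$ is an {\em open submodel} if $Y\to X$ is an open immersion. It is a {\em modification} if $\calY=\calX$ and $Y\to X$ is proper. A {\em blow up} of $\bfX$ is a modification $(\calX\to\Bl_\calJ(X))$, where $\calJ$ is an ideal on $X$ with $\calJ\calO_\calX=\calO_\calX$.

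\subsection{Reduction to finite type}

\subsubsection{Approximation}\label{approxfacts}
By \cite[Theorem~D]{rydapr}, a separated $X$-space is a filtered limit of finitely presented separated $X$-spaces with affine transition morphisms, and an $X$-space of finite type is a closed subspace of a finitely presented one. We also use the standard limit results of \cite[Appendix~B]{rydapr}: open subspaces of such a limit, morphisms from it to finitely presented $X$-spaces, and closed immersions between spaces finitely presented over it all descend to every sufficiently late stage. The next lemma is a case of \cite[Lemma~4.3.2]{TT}, and we include its proof for completeness.

\begin{lem}\label{approx}
Let $\bfY_1,\dots,\bfY_n$ be quasi-modifications of a model $\bfX$. Then there are a model $\bfX_0=(\calX_0\to X)$ of finite type, quasi-modifications $(\calY_{i,0}\to Y_i)$ of $\bfX_0$, and an affine schematically dominant $X$-morphism $a\colon\calX\to\calX_0$, such that $\calY_i=a^{-1}(\calY_{i,0})$ compatibly with the morphisms to $Y_i$.
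\end{lem}
\begin{proof}
Write $\calX=\varprojlim\calX_\alpha$ as in \S\ref{approxfacts}, and replace each $\calX_\alpha$ with the schematic image of $\calX$ in it. The limit does not change, each $\calX_\alpha$ is an $X$-variety, and $\calX\to\calX_\alpha$ is affine and schematically dominant. We show that every sufficiently large $\alpha$ works, so it is enough to consider one quasi-modification $\bfY$.

Embed $Y$ as a closed subspace into a finitely presented $X$-space $W$. For large $\alpha$, the subspace $\calY$ is the preimage of compatible open subspaces $\calY_\alpha\subseteq\calX_\alpha$, and $\calY\to W$ factors through $\calY_\alpha$. The morphism $\calY_\alpha\to\calX_\alpha\times_XW$ of finitely presented $\calX_\alpha$-spaces becomes a closed immersion over $\calX$, so it is one for large $\alpha$. Finally, $\calY_\alpha\to W$ factors through $Y$, because $\calY\to\calY_\alpha$ is schematically dominant. Thus $(\calY_\alpha\to Y)$ is a quasi-modification of $(\calX_\alpha\to X)$.
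\end{proof}

\subsection{The main result}
We can now prove \cite[Theorem~4.3.4]{TT}, together with its complement for models of finite type \cite[Corollary~4.2.5]{TT}.

\begin{theor}\label{main}
For any quasi-modifications $\bfY_1,\dots,\bfY_n$ of a model $\bfX$, where $n\ge0$, one can find modifications $\bfX'\to\bfX$ and $\bfY'_i\to\bfY_i$ such that the models $\bfX'$ and $\bfY'_i$ are affine and each $\bfY'_i$ is, over $\bfX$, an open submodel of $\bfX'$. When $\bfX$ is of finite type, $\bfX'$ and the $\bfY'_i$ can be taken good. When $\bfX$ is good, all these modifications can be taken to be blow ups.
\end{theor}
\begin{proof}
Case 1. {\it $\bfX$ is good.} The subspace $\calY_i$ is closed and schematically dense in the open subspace $\calX\times_XY_i$ of $Y_i$, so the two coincide. Hence $Y_i\to X$ is an open immersion over $\calX$. By Theorem~\ref{blowup} and Remark~\ref{defrem}, there is an ideal of definition $\calJ$ of $(X,\calX)$ such that each $Y'_i=\Bl_\calJ(Y_i)$ is open in $X'=\Bl_\calJ(X)$. By the same remark, $\bfX'=(\calX\to X')$ and $\bfY'_i=(\calY_i\to Y'_i)$ are good affine models. Since $\calX\times_{X'}Y'_i=\calY_i$, they are as required.

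Case 2. {\it $\bfX$ is of finite type.} By Theorem~\ref{nagata}, $\bfX$ has a good modification $\bfP=(\calX\into P)$. Let $Q_i$ be the schematic image of $\calY_i\to P\times_XY_i$. Then $Q_i$ is proper over $Y_i$, and $\calX\times_PQ_i=\calY_i$ because $\calY_i$ is closed in $\calX\times_XY_i$. So $(\calY_i\to Q_i)$ is both a modification of $\bfY_i$ and a quasi-modification of $\bfP$. Now apply Case 1 to $\bfP$.

Case 3. {\it $\bfX$ is arbitrary.} Apply Case 2 to the models given by Lemma~\ref{approx}. We get affine modifications $(\calX_0\to X')$ and $(\calY_{i,0}\to Y'_i)$, with $Y'_i$ open in $X'$ and $\calX_0\times_{X'}Y'_i=\calY_{i,0}$. Composing with $a$ yields affine models $\bfX'=(\calX\to X')$ and $\bfY'_i=(\calY_i\to Y'_i)$. They are modifications of $\bfX$ and $\bfY_i$, and $\calX\times_{X'}Y'_i=\calY_i$.
\end{proof}

\begin{cor}\label{factor}
Every separated morphism of qcqs algebraic spaces is an affine morphism followed by a proper morphism.
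\end{cor}
\begin{proof}
Replace the target with the schematic image and use Theorem~\ref{main} with $n=0$.
\end{proof}

\appendix

\section{Strict transforms without flattening}\label{app}

\subsection{Making a morphism quasi-finite}
In this appendix we prove Theorem~\ref{blowup}. Nothing from Sections~\ref{nagatasec} and \ref{modelsec} is used.

\subsubsection{Composing blow ups}\label{compose}
We recall a standard fact, cf.\ \cite[Lemme~5.1.4]{RG} and \cite[Lemma~1.2]{con}. Let $\calJ$ be a $V$-admissible ideal on $X$, and $\calK$ a $V$-admissible ideal on $X'=\Bl_\calJ(X)=\bfProj(\bigoplus_m\calJ^m)$. For large $m$, the degree $m$ part of the homogeneous ideal of $\calK$ generates $\calK(m)=\calK\cdot\calJ^m\calO_{X'}$. Hence so does a submodule $\calL\subseteq\calJ^m$ of finite type. Then $\calL$ is $V$-admissible, and $\Bl_\calK(\Bl_\calJ(W))=\Bl_{\calJ\calL}(W)$ for every $X$-space $W$. So in the two proofs below we may at any time replace $X$ and $W$ with their blow ups along a $V$-admissible ideal on $X$.

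\begin{lem}\label{qf}
Let $f\colon W\to X$ be a morphism of finite type that is quasi-finite over an open subspace $V\subseteq X$. Then $\Bl_\calJ(W)\to\Bl_\calJ(X)$ is quasi-finite for some $V$-admissible ideal $\calJ$.
\end{lem}
\begin{proof}
Multiplying $\calJ$ by another ideal replaces $\Bl_\calJ(W)$ with a closed subspace of its base change. In particular, this preserves the conclusion.

Case 1. {\it $X=\Spec(A)$ and $W=\Spec(B)$.} Fix $b\in B$. Given $p_1,\dots,p_r\in A[t]$, let $\gtc_i\subseteq A$ be generated by the coefficients of $p_1,\dots,p_i$, so that $\gtc_0=0$. Call the sequence a {\em chain} if $p_i(b)\in\gtc_{i-1}B$ for all $i$. Chains can be concatenated, so the ideals $\gtc_r$ of all chains form a filtered family. Let $\gtc$ be its union.

We claim that no prime $\gtp\in V$ contains $\gtc$. Otherwise, we can choose $\gtp\in V$ minimal over $\gtc$. Since $B\otimes_Ak(\gtp)$ is finite over $k(\gtp)$, there is $p\in A[t]\setminus\gtp[t]$ with $p(b)\in\gtp B_\gtp$. By minimality of $\gtp$, the element $p(b)$ is nilpotent in $(B/\gtc B)_\gtp$. So $sp(b)^N\in\gtc B$ for some $s\in A\setminus\gtp$ and $N\ge1$. Then $sp^N$ can be appended to some chain, and hence $sp^N\in\gtc[t]\subseteq\gtp[t]$, a contradiction. As $V$ is quasi-compact, we can therefore fix a chain for which $J=\gtc_r$ is $V$-admissible.

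Let $x\in\Bl_J(X)$ have local ring $(\calO,\gtm)$, and write $J\calO=a\calO$. Let $i\ge1$ be minimal with $\gtc_i\calO=a\calO$. Then $\gtc_{i-1}\calO\subseteq a\gtm$, and $p_i=aq$ with $q\in\calO[t]\setminus\gtm[t]$. Let $W'$ be the base change of $\Bl_J(W)$ to $\Spec(\calO)$. We have $aq(b)\in a\gtm\calO_{W'}$, and $a$ is not a zero divisor on $W'$. So $q(b)\in\gtm\calO_{W'}$. Thus the restriction of $b$ to the fiber of $\Bl_J(W)$ over any point $x$ is algebraic over $k(x)$.

This property is also preserved when $J$ is multiplied by an ideal. Take the product of the ideals $J$ attached to finitely many generators $b$ of the $A$-algebra $B$. Then each fiber is a closed subscheme of $\Spec(B\otimes_Ak(x))$ on which all the generators are algebraic, so it is finite.

Case 2. {\it $X$ is a scheme.} Choose a finite affine open covering $X=\bigcup X_j$ and \'etale coverings $W_j\to f^{-1}(X_j)$ by affine schemes. Extend the ideals given by Case 1 for $W_j\to X_j$ to $V$-admissible ideals on $X$, and multiply them.

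Case 3. {\it $X$ is arbitrary.} We use induction on the length $n$ of a stratification of $X$. Apply the lemma over $X_{n-1}$, extend the ideal to a $V$-admissible one on $X$, and blow it up. By \S\ref{compose}, we may now assume that $f$ is quasi-finite over an open subspace $V'\supseteq V$ whose complement has an \'etale neighborhood $e\colon U\to X$ with $U$ a separated scheme. Case 2 for $W\times_XU\to U$ gives an $e^{-1}(V')$-admissible ideal on $U$. Since $R_{U/X}$ lies over $V'$, this ideal and $\calO_{V'}$ descend along the covering $U\sqcup V'\to X$ to an ideal on $X$. That ideal is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{blowup}}
By Lemma~\ref{glue}, gluing $W$ and $V$ along $f^{-1}(V)=W\times_XV$ gives an $X$-variety in which $W$ is open. So we may assume that $f$ is an isomorphism over $V$. By Lemma~\ref{qf} and \S\ref{compose}, we may also assume that $f$ is quasi-finite, and that $(X,V)$ has an ideal of definition $\calI$ such that both $\calI$ and $\calI\calO_W$ are invertible. In particular, $V$ is schematically dense in $X$ and in $W$.

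Zariski's main theorem \cite[Tag~082K]{stacks} says that a separated quasi-finite morphism of qcqs algebraic spaces is an open immersion followed by a finite morphism. Thus $W$ is open in a finite $X$-space $\oW=\bfSpec(\calB)$. Replace $\oW$ with the schematic closure of $V$, which still contains $W$. Then $\oW\to X$ is an isomorphism over $V$, and
$$\calO_X\subseteq\calB\subseteq j_*\calO_V=\bigcup\nolimits_m\calI^{-m},$$
where $j\colon V\into X$ is the inclusion. Since $\calB$ is a finite $\calO_X$-module, $\calJ=\calI^m\calB$ is a $V$-admissible ideal on $X$ for large $m$. We have $\calJ^d=\calI^{md}\calB$ for all $d\ge1$, so $\Bl_\calJ(X)=\bfProj(\bigoplus_d\calI^{md}\calB)=\oW$. On the other hand, $\calJ\calO_W=\calI^m\calO_W$ is invertible, so $\Bl_\calJ(W)=W$. The morphism $\Bl_\calJ(W)\to\Bl_\calJ(X)$ is the open immersion $W\into\oW$, because the two agree on $V$. \qed

\end{document}
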